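\documentclass[11pt]{article}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the graph theoretical trace formula of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shao, Qi and Hu expressed the trace $\Tr_d(\T)$ of a tensor $\T$ as a weighted count of closed walks. We give a short proof of their formula, both for the trace defined by differential operators and for the sum of the $d$-th powers of the eigenvalues. In each case a multilinearity property reduces the formula to tensors built from a single matrix. For the eigenvalues, this property comes from factoring $u^s-v^s$. The Morozov--Shakirov identity, on which the spectral meaning of the formula has so far rested, is obtained along the way. We use no Poisson product formula, contour integrals or Schur polynomials.
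\end{abstract}

\section{Introduction}

Let $\T=(t_{i_1\cdots i_m})$ be a complex tensor of order $m\ge2$ and dimension $n$. Throughout, $r=m-1$ and $[n]=\{1,\dots,n\}$. For $\alpha=(v_1,\dots,v_r)\in[n]^r$ we put $x_\alpha=x_{v_1}\cdots x_{v_r}$, and we attach to $\T$ the $n$ forms
\[
f_i(x)=\sum_{\alpha\in[n]^r}t_{i\alpha}x_\alpha\qquad(i\in[n]).
\]
Following Qi \cite{Qi} (see also Lim \cite{Lim}), $\lambda$ is an eigenvalue of $\T$ when the system $f_i(x)=\lambda x_i^r$ $(i\in[n])$ has a solution $x\neq0$. The eigenvalues $\lambda_1,\dots,\lambda_N$, where $N=nr^{n-1}$, are listed with their multiplicities as roots of the characteristic polynomial
\[
\phi_\T(\lambda)=\Res(\lambda x_1^r-f_1,\dots,\lambda x_n^r-f_n).
\]
Here $\Res(G_1,\dots,G_n)$ is the resultant of forms of degrees $k_1,\dots,k_n\ge1$ in $x_1,\dots,x_n$. It is a polynomial in their coefficients, and we need only three of its basic properties (\cite[Chapter 3, \S\S2--3]{CLO}; see also Remark 2.1).
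\begin{itemize}
\item[(R1)] $\Res(x_1^{k_1},\dots,x_n^{k_n})=1$, and $\Res$ is homogeneous of degree $\prod_{j\ne i}k_j$ in the coefficients of $G_i$.
\item[(R2)] The resultant of $n$ linear forms is the determinant of their coefficient matrix.
\item[(R3)] $\Res(\dots,G'G'',\dots)=\Res(\dots,G',\dots)\Res(\dots,G'',\dots)$.
\end{itemize}

Morozov and Shakirov \cite{MS1} introduced the $d$-th order trace, for $d\ge1$, as
\begin{equation}\label{eq:def}
\Tr_d(\T)=r^{n-1}\sum_{d_1+\cdots+d_n=d}\ \prod_{i=1}^n\frac{f_i(\partial_i)^{d_i}}{(rd_i)!}\ \tr(Y^{rd}),
\end{equation}
where the $d_i$ are nonnegative integers, $Y=(y_{ij})$ is an $n\times n$ matrix of independent variables, and $\partial_i=(\partial/\partial y_{i1},\dots,\partial/\partial y_{in})$.

Shao, Qi and Hu \cite[Theorem 2.1]{SQH} turned \eqref{eq:def} into a sum involving closed walks, which is formula \eqref{eq:main} below. They used it to answer questions on spectra of hypergraphs, one of them raised by Cooper and Dutle \cite{CD}. These applications need the sum over walks to equal $\sum_j\lambda_j^d$, and the usual proof of this has three stages. First, \cite{MS1} starts from the Poisson product formula, which runs over the common roots of $n-1$ of the equations, and derives an operator identity for the logarithm of the resultant. Second, Hu, Huang, Ling and Qi \cite[Theorem 6.10]{HHLQ} deduce that $\Tr_d(\T)=\sum_j\lambda_j^d$; a proof by Schur polynomials is given in \cite[Theorem 1.1]{SQH}. Third, \cite[Lemmas 2.1--2.5]{SQH} expand the operators and apply them to monomials. An alternative to the first stage is \cite{MS2}, where the Poisson formula and multiple contour integrals lead to a sum of determinants.

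In this paper we replace the three stages by one argument, given in \S2. Lemma 2.1 shows that the sum over walks is forced by two conditions: multilinearity in the powers $f_i^{d_i}$, and the values taken when each $f_i$ is a power of a linear form. The operator expression satisfies both by Taylor's formula, and this already proves the theorem as it is stated in \cite{SQH}. The power sums of the eigenvalues satisfy both by Lemma 2.2. This lemma is the main saving, since the third stage above is a formal expansion and the difficulty lies in the first. In \S3 we record some consequences and an example.

The idea of reducing the resultant to a determinant through linear forms is due to Morozov and Shakirov \cite{MS1}, and the multilinear dependence on the $f_i^{d_i}$ can be read off from the final formulas of \cite{MS1,MS2}. Lemma 2.1 is an instance of classical polarization, and the factorization in Lemma 2.2 is the one behind Graeffe's root-powering method. What is new, as far as we know, is to obtain the multilinearity in advance from (R3) alone, and then to let it determine the formula.

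\section{A proof of the graph theoretical formula for $\Tr_d(\T)$}

We first recall the notation of \cite{SQH}. A closed walk of length $q$ is a sequence $(v_1,\dots,v_q)\in[n]^q$, with arcs $(v_1,v_2),\dots,(v_q,v_1)$. Thus the starting point matters, and parallel arcs are not distinguished.

\begin{definition}
Let $E$ be a multi-set of arcs on $[n]$, containing $e_{ij}$ copies of $(i,j)$. Put
\[
b(E)=\prod_{i,j}e_{ij}!,\qquad c(E)=\prod_i\Big(\sum_je_{ij}\Big)!,
\]
and let $\W(E)$ be the set of closed walks whose arc multi-set is $E$.
\end{definition}

\begin{definition}
Let $\F_d$ consist of the sequences $F=((i_1,\alpha_1),\dots,(i_d,\alpha_d))$ with $1\le i_1\le\dots\le i_d\le n$ and $\alpha_1,\dots,\alpha_d\in[n]^r$. Put $\pi_F(\T)=t_{i_1\alpha_1}\cdots t_{i_d\alpha_d}$. Each component $(i,(v_1,\dots,v_r))$ of $F$ supplies the arcs $(i,v_1),\dots,(i,v_r)$, and $E(F)$ is the multi-set of all $rd$ arcs so obtained. We write $b(F)$, $c(F)$, $\W(F)$ for $b(E(F))$, $c(E(F))$, $\W(E(F))$.

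For $\bd=(d_1,\dots,d_n)$ with sum $d$, the subset $\F_\bd\subseteq\F_d$ consists of those $F$ in which each $i$ occurs $d_i$ times among $i_1,\dots,i_d$.
\end{definition}

Given an $n\times n$ matrix $A=(a_{ij})$, let $\T_A$ be the tensor with entries $t_{iv_1\cdots v_r}=a_{iv_1}\cdots a_{iv_r}$. Its forms are $f_i=\ell_i^r$, where $\ell_i=\sum_ja_{ij}x_j$. Let $P_\bd(A)$ be the part of $\tr(A^{rd})$ that has degree $rd_i$ in the $i$-th row of $A$ for every $i$. By the definition of the matrix product,
\begin{equation}\label{eq:P}
P_\bd(A)=\sum_E|\W(E)|\,a^E,\qquad a^E=\prod_{i,j}a_{ij}^{e_{ij}},
\end{equation}
where $E$ runs over the arc multi-sets with outdegrees $rd_1,\dots,rd_n$.

\begin{lemma}\label{lem:polar}
Fix $\bd$ with sum $d\ge1$. Suppose that a function $\Phi$ of the tensor $\T$ satisfies:
\begin{itemize}
\item[(a)] $\Phi(\T)=M\big((f_i^{d_i})_{d_i>0}\big)$ for some multilinear function $M$ of forms of degrees $rd_i$;
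\item[(b)] $\Phi(\T_A)=P_\bd(A)$ for every matrix $A$.
\end{itemize}
Then
\begin{equation}\label{eq:Phi}
\Phi(\T)=\sum_{F\in\F_\bd}\frac{b(F)}{c(F)}\,\pi_F(\T)\,|\W(F)|.
\end{equation}
\end{lemma}

\begin{proof}
For $E$ as in \eqref{eq:P}, let $w(E)$ be the value of $M$ at the monomials $\prod_jx_j^{e_{ij}}$ (one for each $i$ with $d_i>0$). Multiplying out $f_i^{d_i}$ in general, and expanding $\ell_i^{rd_i}$ by the multinomial theorem, we get
\[
\Phi(\T)=\sum_{F\in\F_\bd}w(E(F))\,\pi_F(\T),\qquad
\Phi(\T_A)=\sum_E\frac{c(E)}{b(E)}\,w(E)\,a^E.
\]
By (b) and \eqref{eq:P}, the second identity forces $w(E)=\frac{b(E)}{c(E)}|\W(E)|$. The first is then \eqref{eq:Phi}.
\end{proof}

To treat the eigenvalues we allow forms $g_1,\dots,g_n$ of any prescribed degrees $k_1,\dots,k_n\ge1$, and set
\begin{equation}\label{eq:L}
L(g_1,\dots,g_n)=-\frac1{k_1\cdots k_n}\log\Res(x_1^{k_1}-g_1,\dots,x_n^{k_n}-g_n).
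\end{equation}
By (R1), this is a formal power series without constant term in the coefficients of the $g_i$. Its part of degree $j_i$ in the coefficients of $g_i$, for every $i$, is a polynomial, which we denote by $L_{j_1,\dots,j_n}(g_1,\dots,g_n)$.

\begin{lemma}\label{lem:power}
For all integers $s_i\ge1$ and $j_i\ge0$,
\[
L_{j_1,\dots,j_n}(g_1^{s_1},\dots,g_n^{s_n})=L_{s_1j_1,\dots,s_nj_n}(g_1,\dots,g_n).
\]
\end{lemma}

\begin{proof}
It is enough to raise one argument at a time, say $g_1$ to the power $s$. Since $x_1^{sk_1}-g_1^s=\prod_{\zeta^s=1}(x_1^{k_1}-\zeta g_1)$, property (R3) gives
\[
L(g_1^s,g_2,\dots,g_n)=\frac1s\sum_{\zeta^s=1}L(\zeta g_1,g_2,\dots,g_n).
\]
The average on the right leaves unchanged each term whose degree in $g_1$ is a multiple of $s$. Now compare the parts of degree $(sj_1,j_2,\dots,j_n)$ in $(g_1,\dots,g_n)$.
\end{proof}

We can now prove the trace formula in both of its meanings.

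\begin{theorem}[\cite{SQH}; the first equality is from \cite{MS1,HHLQ}]\label{thm:main}
For every complex tensor $\T$ of order $m\ge2$ and dimension $n$, and every $d\ge1$,
\begin{equation}\label{eq:main}
\sum_{j=1}^N\lambda_j^d=\Tr_d(\T)=(m-1)^{n-1}\sum_{F\in\F_d}\frac{b(F)}{c(F)}\,\pi_F(\T)\,|\W(F)|.
\end{equation}
\end{theorem}

\begin{proof}
The sets $\F_\bd$ partition $\F_d$. So it suffices to write each of the first two quantities as $r^{n-1}\sum_\bd\Phi_\bd(\T)$, where $\bd$ has sum $d$ and $\Phi_\bd$ satisfies (a) and (b) of Lemma \ref{lem:polar}.

\medskip
\noindent\textbf{Part 1 (for $\Tr_d(\T)$).} Take for $\Phi_\bd$ the summand in \eqref{eq:def}, which visibly satisfies (a). By Taylor's formula,
\[
\Phi_\bd(\T_A)=\prod_i\frac{\ell_i(\partial_i)^{rd_i}}{(rd_i)!}\,\tr(Y^{rd})
\]
is the part of $\tr((Y+A)^{rd})$ of degree $rd_i$ in the $i$-th row of $A$ for every $i$. These degrees add up to $rd$, so this part contains no $y_{ij}$ and equals $P_\bd(A)$. This is (b).

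\medskip
\noindent\textbf{Part 2 (for the eigenvalues).} By (R1), $\phi_\T$ is monic of degree $N$ and
\[
\prod_{j=1}^N(1-\lambda_jz)=z^N\phi_\T(1/z)=\Res(x_1^r-zf_1,\dots,x_n^r-zf_n).
\]
Taking logarithms and comparing coefficients of $z^d$ gives
\[
\sum_{j=1}^N\lambda_j^d=r^{n-1}\sum_\bd\Phi_\bd(\T),\qquad\text{where now}\quad\Phi_\bd(\T)=rd\,L_\bd(f_1,\dots,f_n).
\]
Lemma \ref{lem:power} with $s_i=\max(d_i,1)$ and $j_i=\min(d_i,1)$ gives
\[
L_\bd(f_1,\dots,f_n)=L_{j_1,\dots,j_n}(f_1^{s_1},\dots,f_n^{s_n}).
\]
The right side is linear in its $i$-th argument $f_i^{d_i}$ if $d_i>0$, and independent of its $i$-th argument if $d_i=0$. This is (a).

By (R2), $L(\ell_1,\dots,\ell_n)=-\log\det(I-A)=\sum_{q\ge1}\tr(A^q)/q$. Hence Lemma \ref{lem:power} with all $s_i=r$ gives
\[
\Phi_\bd(\T_A)=rd\,L_\bd(\ell_1^r,\dots,\ell_n^r)=rd\,L_{rd_1,\dots,rd_n}(\ell_1,\dots,\ell_n)=P_\bd(A).
\]
This is (b).
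\end{proof}

\begin{remark}
The Poisson formula is not needed for (R3) either. The resultant is defined as the irreducible polynomial, normalized as in (R1), that vanishes exactly when the forms have a common nonzero root. So, for forms with indeterminate coefficients, the left side of (R3) has the same zeros as the product of the two distinct irreducible polynomials $R'$, $R''$ on the right. By the Nullstellensatz it equals $\kappa(R')^{p}(R'')^{q}$ for a constant $\kappa$. The degrees in the coefficients of $G'$ and of $G''$ give $p=q=1$, and evaluation at powers of the variables gives $\kappa=1$.
\end{remark}

\section{Some consequences and an example}

The two other general trace formulas of \cite{SQH}, numbered (4.8) and (4.9) there, follow by collecting terms. Let $\mathbf E_{d,r}(n)$ be the set of multi-sets of $rd$ arcs on $[n]$ in which, at every vertex, the outdegree equals the indegree and is a multiple of $r$. For such an $E$, let $\pi_E(\T)$ be the sum and $\overline{\pi_E(\T)}$ the mean of $\pi_F(\T)$ over the $F\in\F_d$ with $E(F)=E$.

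\begin{corollary}[\cite{SQH}]
We have
\[
\Tr_d(\T)=r^{n-1}\sum_{E\in\mathbf E_{d,r}(n)}\frac{b(E)}{c(E)}\,\pi_E(\T)\,|\W(E)|
=r^{n-1}\sum_{E\in\mathbf E_{d,r}(n)}\overline{\pi_E(\T)}\,|\W(E)|.
\]
\end{corollary}

\begin{proof}
A closed walk enters each vertex as often as it leaves, so only those $F$ with $E(F)\in\mathbf E_{d,r}(n)$ contribute to \eqref{eq:main}. This gives the first equality. Choosing $F$ with $E(F)=E$ amounts to ordering the arcs that leave each vertex, which can be done in $c(E)/b(E)$ ways. This gives the second.
\end{proof}

The criterion of \cite[Theorem 3.1]{SQH} for a hypergraph to have a $k$-symmetric spectrum is the case of adjacency tensors in the following statement.

\begin{corollary}
The spectrum of $\T$ is invariant under multiplication by $\omega=e^{2\pi\sqrt{-1}/k}$ if and only if $\Tr_d(\T)=0$ whenever $k\nmid d$.
\end{corollary}

\begin{proof}
A multi-set of $N$ complex numbers is determined by its power sums, and multiplication by $\omega$ multiplies the $d$-th power sum by $\omega^d$. Apply Theorem \ref{thm:main}.
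\end{proof}

\begin{example}
Let $m=3$, $n=2$ and $t_{122}=t_{211}=1$, with all other entries zero. Then $\phi_\T(\lambda)=(\lambda^2-1)^2$, so the squares of the eigenvalues add up to $4$. For $d=2$, the only nonzero term of \eqref{eq:main} comes from $F=((1,(2,2)),(2,(1,1)))$. Here $b(F)=c(F)=4$, and $\W(F)$ consists of $(1,2,1,2)$ and $(2,1,2,1)$. The formula gives $2\cdot\frac44\cdot2=4$, as it should.
\end{example}

\end{document}
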